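\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\LU}{\mathrm{LU}}
\newcommand{\ECB}{\mathrm{ECB}}
\newcommand{\REV}{\mathrm{REV}}
\newcommand{\att}{\theta_{\mathrm{ATT}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\allowdisplaybreaks

\title{\Large The Sharp Bracket for Long-Term Policy Evaluation\\ under Persistent Confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short-term experiment and long-term observational data identify a long-term effect if the short-term outcome reveals the confounder exactly. We determine what they identify when this outcome is a noisy measurement. We assume conditional independence given a latent type of arbitrary dimension, and completeness of the short-term outcome for that type. No functional form, monotonicity, sensitivity parameter, or second proxy is used. Under regularity conditions, the closure of the identified set is an interval. If an observable \textit{reverse equation} has a bounded solution, the endpoints are values of Bayesian persuasion problems, and the interval lies in an explicit bracket centered halfway between the latent unconfoundedness (LU) estimand and a reverse-regression estimand. If it has none, the experiment leaves the worst-case bounds in place. The LU estimand is typically interior to the set, and the equi-confounding estimand does not delimit it. These results follow from a general theorem that gives sharp bounds for models with one complete proxy.
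\end{abstract}

\section{Introduction}

Experiments are usually too short to reveal long-term effects, and observational records that are long enough are confounded. The two sources can be combined when both contain a short-term outcome. The experiment then shows how units select into treatment on that outcome. The difficulty is to infer how they select on the long-term outcome.

Two assumptions make this inference exact: latent unconfoundedness (LU; Athey, Chetty and Imbens, 2020) and equi-confounding bias (ECB; Ghassami et al., 2022). Park and Sasaki (2024) order the two resulting estimands, so that they bracket the effect whenever one of the assumptions is correct. They also show that LU holds across a broad class of selection rules if and only if the short-term outcome is an invertible function of the unit's latent type. A test score, their leading example, is a noisy function of ability. With noise LU generally fails, nothing forces ECB to hold, and the bracket has no guarantee.

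Known ways to restore point identification ask for more data. Imbens et al.\ (2025) use three groups of short-term outcomes. Ghassami et al.\ (2022) use auxiliary proxies or instruments. Kawato (2026) has the experiment measure the type itself. What the original data reveal when the short-term outcome is merely a noisy measurement has, to our knowledge, remained open.

We answer this question. We replace invertibility by completeness, its standard statistical counterpart, and obtain three results.

First, Theorem \ref{thm:sharp} gives the identified set up to its endpoints. It turns on whether the untreated can be reweighted, using their \textit{long-term} outcome alone, to match the short-term distribution of the treated. If they can, the sharp bounds solve an information design problem. If they cannot, the experiment does not improve on worst-case bounds.

Second, Theorem \ref{thm:closed} gives a closed-form bracket that is valid when neither LU nor ECB holds. Its center is the average of the LU estimand and the estimand obtained from this reweighting. When the weight is nonnegative, monotone and unique, the latter estimand is itself a sharp bound. This extends the direct and reverse regression bounds of Gini (1921) and Frisch (1934) to an unrestricted latent type.

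Third, Theorem \ref{thm:general} characterizes the identifying content of one complete proxy for a general class of parameters. Completeness evidently imposes certain linear restrictions on the latent conditional distributions. We prove that, in the closure, it imposes nothing else. The proof constructs complete latent types that reproduce the observed distribution exactly. The theorem also gives sharp bounds in two-period panels and for the average treatment effect with one proxy of unknown error mechanism.

In the broader literature, bracketing goes back to Angrist and Pischke (2009) and Ding and Li (2019). Obradovi\'c (2024) obtains sharp bounds in our data setting from restrictions on the regression of long-term on short-term potential outcomes. Our reweighting equation is that of D'Haultf{\oe}uille (2010) and Park, Richardson and Tchetgen Tchetgen (2024), who obtain point identification when the confounder is the outcome itself. We show that their estimand remains a bound when it is not. Ghassami et al.\ (2023) derive single-proxy bounds from nonnegative bridge functions, a different set of assumptions. Kuroki and Pearl (2014) and Vollmer, Pfister and Weichwald (2026) obtain point identification from one proxy with further information on its error. Chalak (2024) gives nonparametric Gini--Frisch bounds for the marginal effect of a mismeasured regressor. The splitting of distributions that we use is due to Aumann and Maschler (1995) and Kamenica and Gentzkow (2011). Gualdani and Sinha (2019) apply it to identification when agents' information is unknown.

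\section{Data Combination with a Noisy Short-Term Outcome}

\subsection{The Baseline Setup}

Let $W\in\{0,1\}$ be the treatment and let $Y_1(w)$ and $Y_2(w)$ be the short- and long-term potential outcomes, with $Y_t=Y_t(W)$. The experiment ($G=E$) records $(W,Y_1)$. The observational data ($G=O$) record $(W,Y_1,Y_2)$. Covariates are suppressed. All variables take values in standard Borel spaces, and outcomes may be vectors unless we order or subtract them. We maintain the following condition throughout.

\begin{assumption}[Internal and External Validity]\label{ass:valid}
For each $w$, $W\indep(Y_1(w),Y_2(w))\mid G=E$ and $G\indep(Y_1(w),Y_2(w))$. Both treatment arms have positive probability in both samples.
\end{assumption}

Write $S=Y_1(0)$ and $Y=Y_2(0)$. From now on $\P$ and $\E$ refer to $G=O$, the subscript $w$ adds conditioning on $W=w$, and $\pi=\P(W=1)$. The law of $(S,Y)$ under $\P_0$ is observed. The law of $S$ under $\P_1$ is identified from
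\[
\pi\P_1(S\in\cdot)=\Pr(Y_1\in\cdot\mid W=0,G=E)-(1-\pi)\P_0(S\in\cdot).
\]
We assume that it has a density $\ell$ with respect to $\P_0(S\in\cdot)$.

The parameter of interest is $\mu=\E_1[g(Y)]$ for a known function $g$. Indicator functions give the counterfactual distribution. The choice $g(y)=y$ gives the long-term effect on the treated, $\att=\E_1[Y_2]-\mu$. With $m(S)=\E_0[g(Y)\mid S]$, the two existing estimands are
\[
\mu^{\LU}=\E_0[\ell(S)m(S)],\qquad \mu^{\ECB}=\E_0[Y]+\E_1[S]-\E_0[S],
\]
the second for $g(y)=y$. Each estimand $\mu^j$ of the counterfactual mean defines $\theta^j=\E_1[Y_2]-\mu^j$.

\subsection{The Latent Type and the Reverse Equation}

\begin{assumption}[Complete Latent Type]\label{ass:type}
There is a random element $U$ such that (i) $S$, $Y$ and $W$ are mutually independent given $U$; (ii) $\P(W=1\mid U)<1$ a.s.; and (iii) for bounded $h$, $\E[h(U)\mid S]=0$ a.s.\ implies $h(U)=0$ a.s.
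\end{assumption}

One may think of $U$ as skill at the time of the short-term test. It drives selection and later outcomes, and $S$ measures it with an error that may be nonadditive and nonclassical. The case $U=S$ is LU for $w=0$. Part (iii) is the usual relevance condition for a proxy (Miao, Geng and Tchetgen Tchetgen, 2018). State dependence can be accommodated by conditioning on an intermediate short-term potential outcome. This gives essentially the model of Imbens et al.\ (2025) with their third group of short-term outcomes removed.

The \textit{reverse equation}, in the unknown function $q$, and the associated estimand are
\begin{equation}\label{eq:rev}
\E_0[q(Y)\mid S]=\ell(S),\qquad \mu^{\REV}=\E_0[q(Y)g(Y)].
\end{equation}
Both involve only identified objects. A solution exists if the odds of treatment given $U$ equal the conditional mean of some function of $Y$, which is the treatment bridge condition of Cui et al.\ (2024). It holds, for example, if there are finitely many types and their long-term outcome distributions are linearly independent. We do not assume that a solution exists, or that it is nonnegative.

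\section{The Main Result: The Sharp Bracket}\label{sec:main}

Let $V=Y$ if $W=0$, and let $V=\dagger$, a symbol for a missing value, if $W=1$. The joint law of $(S,V)$ is identified. Define
\[
N=\{n\text{ bounded}:\E[n(V)\mid S]=0\},\qquad N_0=\{n\text{ bounded}:\E_0[n(Y)\mid S]=0\},
\]
identifying functions that agree almost surely. The next condition concerns only the identified law and is needed only for sharpness.

\begin{assumption}[Regularity]\label{ass:reg}
(i) The law of $S$ is not concentrated on a finite set.
(ii) $(S,V)$ has a bounded density $f\ge c>0$ with respect to the product of its marginals. For each $\eta>0$, the range of $S$ has a finite measurable partition such that $\sup_v|f(s,v)-f(s',v)|\le\eta$ whenever $s$ and $s'$ share a cell.
(iii) Either $N$ is finite-dimensional, or the functions $f(s,\cdot)$ span a finite-dimensional space.
\end{assumption}

Part (ii) holds for continuous, positive densities on compact supports. Since $\dim N\le\dim N_0+1$, part (iii) holds if $Y$ has finite support, and also under the standard condition $N_0=\{0\}$. It holds as well if the data come from finitely many types.

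Write $p(x)=\int x\,dp$, and let $p_s$ be the law of $Y$ given $S=s$ and $W=0$. Let $\mathcal P$ be the set of distributions $p$ that have a bounded density with respect to $\P_0(Y\in\cdot)$ and satisfy $p(n)=0$ for all $n\in N_0$. A \textit{splitting} of $p_s$ is a representation $p_s=\sum_j\lambda_jp_j$ as a finite mixture. Given a bounded solution $q$ of \eqref{eq:rev}, define
\begin{equation}\label{eq:v}
v^+(s)=\sup\Big\{\sum_j\lambda_j\,p_j(q)\,p_j(g):\ p_s=\sum_j\lambda_jp_j,\ p_j\in\mathcal P,\ p_j(q)\ge0\Big\},
\end{equation}
and let $v^-(s)$ be the corresponding infimum. Neither depends on the choice of $q$. Let $\mathcal M$ be the set of values of $\mu$ over all structures that satisfy Assumptions \ref{ass:valid} and \ref{ass:type} and generate the observed distribution.

\begin{theorem}[Sharp Bracket]\label{thm:sharp}
Suppose that Assumption \ref{ass:reg} holds and $g$ is bounded.
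\begin{enumerate}
\item[(a)] If \eqref{eq:rev} has a bounded solution, the closure of $\mathcal M$ is
\[
[\mu^-,\mu^+]=\big[\,\E_0[v^-(S)],\ \E_0[v^+(S)]\,\big].
\]
\item[(b)] Otherwise it is $[\inf_{p\in\mathcal P}p(g),\ \sup_{p\in\mathcal P}p(g)]$. When $N_0=\{0\}$, this is the interval between the essential infimum and supremum of $g(Y)$ under $\P_0$.
\end{enumerate}
\end{theorem}

\noindent The proof is in Appendix \ref{app:sharp}.

In \eqref{eq:v}, each $p_j$ is the long-term outcome distribution of one type. Completeness forces that type's relative frequency among the treated to be $p_j(q)$. Nature therefore chooses how much the type reveals about $Y$ beyond what $S$ reveals, and its payoff is a product of two posterior means. This is the disclosure problem of Rayo and Segal (2010), with side constraints; see also Kramkov and Xu (2022). Revealing nothing gives $\mu^{\LU}$. Revealing everything, when feasible, gives $\mu^{\REV}$.

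The next result gives explicit bounds. Let $\sigma_q(S)$ and $\sigma_g(S)$ be the standard deviations of $q(Y)$ and $g(Y)$ given $S$ and $W=0$, and put
\[
\Delta=\tfrac12\big(\E_0[\sigma_q(S)\sigma_g(S)]-|\mu^{\REV}-\mu^{\LU}|\big)\ge0 .
\]

\begin{theorem}[Closed Forms]\label{thm:closed}
Suppose that Assumption \ref{ass:type} holds, $q$ solves \eqref{eq:rev}, and $\E_0[q(Y)^2+g(Y)^2]<\infty$. If $q$ is unbounded, suppose that Assumption \ref{ass:type} (iii) holds for all integrable $h$.
\begin{enumerate}
\item[(a)] We have
\[
\Big|\mu-\frac{\mu^{\LU}+\mu^{\REV}}2\Big|\le\frac12\,\E_0[\sigma_q(S)\sigma_g(S)].
\]
\item[(b)] If $q$ and $g$ are nondecreasing, then $\mu^{\LU}-\Delta\le\mu\le\mu^{\REV}$.
\item[(c)] If, in addition to the conditions in (b), $q$ and $g$ are bounded, Assumption \ref{ass:reg} holds and $N_0=\{0\}$, then
\[
\mu^+=\E_0\Big[\inf_{a\in\mathbb R}\E_0\big[q(Y)\max\{g(Y),a\}\mid S\big]\Big].
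\]
In particular, $\mu^+=\mu^{\REV}$ if $q\ge0$.
\end{enumerate}
\end{theorem}

\noindent The proof is in Appendix \ref{app:closed}. Parts (a) and (b) do not use Assumption \ref{ass:reg}. They cover discrete $S$, for which \eqref{eq:rev} is a finite linear system, and unbounded outcomes.

\begin{proposition}[The Places of LU and ECB]\label{prop:places}
${}$
\begin{enumerate}
\item[(a)] In Theorem \ref{thm:sharp} (a), let $N_0=\{0\}$ and let $q(Y)$ and $g(Y)$ be nondegenerate under $\P_0$. Then $\mu^-<\mu^{\LU}<\mu^+$, unless $q(Y)$ is a.s.\ an affine function of $g(Y)$, in which case $\mu^{\LU}$ is an endpoint.
\item[(b)] In Theorem \ref{thm:closed}, if $\P(W=1\mid U)$ and $\E[g(Y)\mid U]$ are comonotone, then $\mu\ge\mu^{\LU}$.
\item[(c)] In Theorem \ref{thm:closed}, if $g(y)=y$ and $\E_0[S^2]<\infty$, then
\[
\mu^{\REV}-\mu^{\ECB}=\Cov_0\big(q(Y),\,Y-\E_0[S\mid Y]\big).
\]
\end{enumerate}
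\end{proposition}

\noindent The proof is in Appendix \ref{app:places}. Part (b) is the familiar attenuation argument for a mismeasured confounder (cf.\ Ogburn and VanderWeele, 2012).

\bigskip\noindent
{\bf Implications of Theorems \ref{thm:sharp} and \ref{thm:closed}:}
Consider a remedial program, for which $q$ is nonincreasing. Applying Theorem \ref{thm:closed} (b) to $-Y$ gives
\begin{equation}\label{eq:att}
\theta^{\LU}-\Delta\ \le\ \att\ \le\ \theta^{\REV}.
\end{equation}
The monotonicity used here is a property of the identified function $q$. Nothing is assumed about the ordering of types. If one also assumes that types with worse prospects are more often treated, Proposition \ref{prop:places} (b) removes $\Delta$, and $\theta^{\LU}\le\att\le\theta^{\REV}$.

Two conclusions follow for the LU--ECB bracket. The LU estimand is conservative only under some further restriction such as this ordering, but the data bound its overstatement by $\Delta$. The ECB estimand is not the other end of the bracket. The set $\mathcal M$ is unchanged when $S$ is rescaled, while $\theta^{\ECB}$ moves. If $y-\E_0[S\mid Y=y]$ is nondecreasing, as under regression toward the mean, Proposition \ref{prop:places} (c) gives $\theta^{\ECB}\le\theta^{\REV}$.

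\medskip\noindent
{\bf Contributions of Theorem \ref{thm:sharp} to the Literature:}
The theorem gives the identifying power of one noisy short-term outcome, and hence shows what the additional outcomes and proxies of earlier work buy. Part (b) shows that solvability of \eqref{eq:rev} is necessary for the experiment to help in this model. The proof uses the data only through the law of $(S,V)$. It therefore applies unchanged when $S$ is a pre-treatment outcome in a two-period panel, or a negative control outcome.

\section{A Gaussian Illustration}

Under $\P_0$, let $(S,Y)$ be standard bivariate normal with correlation $\rho\in(0,1)$. Under $\P_1$, let $S\sim N(-\delta,1)$ with $\delta>0$. Take $g(y)=y$ and impose completeness for integrable functions. The reverse equation is solved by $q(y)=\exp(-\delta y/\rho-\delta^2/2\rho^2)$. With $\theta^{\text{na\"ive}}=\E_1[Y_2]-\E_0[Y_2]$ and $\kappa=\delta\sqrt{1-\rho^2}/\rho$,
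\begin{gather*}
\theta^{\LU}=\theta^{\text{na\"ive}}+\rho\delta,\qquad
\theta^{\ECB}=\theta^{\text{na\"ive}}+\delta,\qquad
\theta^{\REV}=\theta^{\text{na\"ive}}+\delta/\rho,\\
\Delta=\tfrac12\sqrt{1-\rho^2}\,\big(\sqrt{e^{\kappa^2}-1}-\kappa\big).
\end{gather*}
For fixed $\rho$, the allowance $\Delta$ is of order $\delta^3$ as $\delta\to0$, while $\theta^{\REV}-\theta^{\LU}$ is of order $\delta$.

Every point of $[\theta^{\LU},\theta^{\REV}]$ is attained. For $a\in[\rho,1]$, let $U\sim N(0,1)$ under $\P_0$ and $U\sim N(-\delta/a,1)$ under $\P_1$. Let $S=aU+\varepsilon_1$ and $Y=(\rho/a)U+\varepsilon_2$, with independent normal errors of variances $1-a^2$ and $1-\rho^2/a^2$. Gaussian convolution is injective, so $S$ is complete. This structure reproduces the data and has $\att=\theta^{\text{na\"ive}}+\rho\delta/a^2$.

Table \ref{tab:cal} chooses $(\rho,\delta)$ to match the class-size estimates in Table 1 of Park and Sasaki (2024). It is a calibration: it imposes normality and unit variances and ignores sampling error. For all students, the effect is positive under every complete latent type. In the subgroups, where selection is stronger, the closed-form bracket signs the effect only if types are ordered. In every row, the data allow effects more than twice the ECB estimate.

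\begin{table}[ht]
\centering
\begin{tabular}{lcccccc}
\hline\hline
Students & $\rho$ & $\delta$ & $\theta^{\LU}-\Delta$ & $\theta^{\LU}$ & $\theta^{\ECB}$ & $\theta^{\REV}$\\
\hline
All & 0.54 & 0.64 & \phantom{$-$}0.06 & 0.19 & 0.48 & 1.02\\
Black & 0.47 & 0.85 & $-0.55$ & 0.25 & 0.70 & 1.66\\
Black male & 0.43 & 0.97 & $-2.46$ & 0.28 & 0.84 & 2.14\\
Black female & 0.52 & 0.73 & $-0.05$ & 0.21 & 0.57 & 1.25\\
\hline
\end{tabular}
\caption{Gaussian calibration of \eqref{eq:att}. The lower limit $\theta^{\LU}-\Delta$ is valid but need not be sharp.}
\label{tab:cal}
\end{table}

\section{Characterizing the Content of One Complete Proxy}\label{sec:general}

In this section $(S,V)$ is any pair satisfying Assumption \ref{ass:reg}. Let $\nu$ be the law of $V$, and write $\ip{x}{x'}=\int xx'\,d\nu$ and $f_s=f(s,\cdot)$. Call $U$ a \textit{complete type} if $S\indep V\mid U$ and Assumption \ref{ass:type} (iii) holds. Let
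\[
\mathcal L=\{x\in L^\infty(\nu):\ip nx=0\text{ for all }n\in N\},
\]
and let $\mathcal A$ be the set of probability densities in $\mathcal L$.

Fix a bounded function $t$ of $V$ with values in $\mathbb R^k$. Let $D\subset\mathbb R^k$ be a convex Borel set that contains $P(t)$ for every distribution $P$ dominating a positive multiple of $\nu$. The set $D$ encodes overlap. Let $\psi$ be bounded and continuous on $D$. Define the concave envelope
\[
\phi^+(f_s)=\sup\Big\{\sum_j\lambda_j\psi(\ip t{p_j}):\ f_s=\sum_j\lambda_jp_j,\ p_j\in\mathcal A,\ \ip t{p_j}\in D\Big\},
\]
over finite mixtures, and let $\phi^-$ be the corresponding infimum.

\begin{theorem}[One Complete Proxy]\label{thm:general}
Suppose that Assumption \ref{ass:reg} holds. As $U$ ranges over the complete types with $\E[t(V)\mid U]\in D$ a.s., the values of $\E\big[\psi(\E[t(V)\mid U])\big]$ form a dense subset of
\[
\big[\,\E[\phi^-(f_S)],\ \E[\phi^+(f_S)]\,\big].
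\]
\end{theorem}

\noindent The proof is in Appendix \ref{app:general}.

The substance of the theorem is its sharpness. An optimal splitting uses a type that consists of $S$ and a further signal, and $S$ is not complete for such a type. Canay, Santos and Shaikh (2013) show that complete and incomplete distributions can be arbitrarily close. Here a perturbation to completeness must also preserve conditional independence and leave the law of $(S,V)$ exactly unchanged. We achieve this by reserving a small probability for auxiliary types that absorb all errors.

\begin{corollary}[Average Effects with One Proxy]
Suppose that one observes $(S,W,Y)$, where $Y=Y(W)$ and the potential outcomes lie in $[0,1]$. Let $V=(W,Y)$ and let Assumption \ref{ass:reg} hold. Assume that some complete type $U$ satisfies $W\indep Y(w)\mid U$ for each $w$ and $0<\P(W=1\mid U)<1$. The closure of the identified set for $\E[Y(1)-Y(0)]$ is the interval in Theorem \ref{thm:general}, with
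\begin{gather*}
t=(W,\,WY,\,(1-W)Y),\qquad \psi(e,a,b)=\frac ae-\frac b{1-e},\\
D=\{(e,a,b):0<e<1,\ 0\le a\le e,\ 0\le b\le1-e\}.
\end{gather*}
\end{corollary}

Indeed, the average effect equals $\E[\psi(\E[t\mid U])]$. Any complete type with overlap extends to such a structure by drawing each missing $Y(w)$ from the law of $Y$ given $U$ and $W=w$.

\section{Sensitivity Analysis}

A researcher may know more about the type than Assumption \ref{ass:type} states, or may doubt that \eqref{eq:rev} holds exactly. Let $\|\cdot\|_2$ be the norm of $L^2(\P_0)$, and put $x=q(Y)-\E_0[q(Y)\mid S]$ and $z=g(Y)-m(S)$, with $\|z\|_2>0$. Let
\[
R^2=\frac{\|\E[g(Y)\mid U]-m(S)\|_2^2}{\|z\|_2^2}
\]
be the share of the residual long-term variance that the type explains.

\begin{proposition}[Sensitivity]\label{prop:sens}
${}$
\begin{enumerate}
\item[(a)] Under the conditions of Theorem \ref{thm:closed},
\[
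\big|\mu-(1-R^2)\mu^{\LU}-R^2\mu^{\REV}\big|^2\le R^2(1-R^2)\big(\|x\|_2^2\|z\|_2^2-\E_0[xz]^2\big).
\]
\item[(b)] Suppose that Assumption \ref{ass:type} (i) and (ii) hold, that $g(Y)$ and the odds of treatment given $U$ are in $L^2(\P_0)$, and that $\|h(U)\|_2\le K\|\E_0[h(U)\mid S]\|_2$ for all $h(U)\in L^2(\P_0)$. Take any $q(Y)\in L^2(\P_0)$ with mean one, and put $\ell_q=\E_0[q(Y)\mid S]$. Then
\[
\Big|\mu-\frac{\E_0[\ell_qm]+\E_0[qg]}2\Big|\le\frac12\E_0[\sigma_q\sigma_g]+K\|\ell-\ell_q\|_2\,\|g-\E_0[g]\|_2 .
\]
\end{enumerate}
\end{proposition}

\noindent The proof is in Appendix \ref{app:sens}.

By (a), the truth lies a fraction $R^2$ of the way from the LU estimand to the reverse estimand, up to a term that vanishes when $q$ is affine in $g$. Omitted variable bounds such as those of Chernozhukov et al.\ (2022) require parameters for both the outcome and the treatment. Here the data bound the treatment side. By (b), a quantitative form of completeness removes the discontinuity between the two cases of Theorem \ref{thm:sharp}. Such a constant $K$ exists for every complete type with finite support.

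\section{Summary}

When the short-term outcome is a complete but noisy measurement of a persistent confounder, the long-term effect is partially identified, and Theorem \ref{thm:sharp} gives the sharp bounds. Table \ref{tab:summary} collects the conclusions for the effect on the treated.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
Conditions (cumulative) & Conclusion\\
\hline
Complete type, reverse equation solvable & $\att\in\frac12(\theta^{\LU}+\theta^{\REV})\pm\frac12\E_0[\sigma_q\sigma_g]$\\
$q$ nonincreasing & $\theta^{\LU}-\Delta\le\att\le\theta^{\REV}$\\
Worse types treated more often & $\theta^{\LU}\le\att\le\theta^{\REV}$\\
No measurement error ($U=S$) & $\att=\theta^{\LU}$\\
\hline
\end{tabular}
\caption{What successive restrictions deliver.}
\label{tab:summary}
\end{table}

The results have limits. Conditional independence and completeness remain assumptions. Sharpness is established under Assumption \ref{ass:reg}, which excludes finitely supported $S$, although the closed-form bounds are valid without it. We do not treat estimation. With continuous outcomes the reverse equation is ill-posed, and inference will need regularization or a restriction like that in Proposition \ref{prop:sens} (b).

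\appendix
\section*{Appendix}
\section{Mathematical Proofs}

\subsection{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

We use Theorem \ref{thm:general}, which is proved independently in Appendix \ref{app:general}.

\begin{proof}
\textit{Step 1: Reduction.} Take $t(v)=(1\{v=\dagger\},\,g(v)1\{v\ne\dagger\})$ and
\[
D=\{(e,b):0\le e<1,\ (1-e)\inf g\le b\le(1-e)\sup g\},\qquad \psi(e,b)=\frac{eb}{\pi(1-e)}.
\]
These satisfy the requirements of Section \ref{sec:general}. Under Assumption \ref{ass:type}, $U$ is a complete type for $(S,V)$, $\E[t\mid U]\in D$, and
\[
\mu=\E\big[\P(W=1\mid U)\,\E[g(Y)\mid U]\big]/\pi=\E[\psi(\E[t\mid U])].
\]

Conversely, take a complete type with $\E[t\mid U]\in D$. Set $W=1\{V=\dagger\}$, and $Y=V$ when $W=0$. When $W=1$, draw $Y$ from the law of $V$ given $U$ and $V\ne\dagger$, independently of $S$. Then Assumption \ref{ass:type} holds. Draw $(Y_1(1),Y_2(1))$ given $W$ from its conditional law in the structure that generated the data. Give the experimental population the resulting joint law of the four potential outcomes, with treatment assigned independently at the observed rate. This satisfies Assumption \ref{ass:valid} and reproduces both samples. Hence the closure of $\mathcal M$ is $[\E\phi^-(f_S),\E\phi^+(f_S)]$.

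\textit{Step 2: The set $\mathcal A$.} A bounded $n$ belongs to $N$ if and only if
\[
(1-\pi)\E_0[n(Y)\mid S]+\pi\,n(\dagger)\,\ell(S)=0 .
\]
The elements with $n(\dagger)=0$ form $N_0$. An element with $n(\dagger)\ne0$ exists if and only if \eqref{eq:rev} has a bounded solution $q$. In that case $N$ is spanned by $N_0$ and
\begin{equation}\label{eq:nq}
n_q(V)=\frac{(1-W)q(Y)}{1-\pi}-\frac W\pi .
\end{equation}
Thus, for $e<1$, the distribution $(1-e)p+e\delta_\dagger$ has a density in $\mathcal A$ if and only if $p\in\mathcal P$ and, in case (a),
\begin{equation}\label{eq:odds}
(1-\pi)e=\pi(1-e)\,p(q).
\end{equation}
Its $\psi$-value is $e\,p(g)/\pi$. Also $f_s\nu=(1-e(s))p_s+e(s)\delta_\dagger$, where $e(s)=\P(W=1\mid S=s)$.

\textit{Step 3: Case (a).} Consider an admissible splitting of $f_s$ with weights $\lambda_j$ and components $(e_j,p_j)$. It induces a splitting of $p_s$ with weights $\lambda_j'=\lambda_j(1-e_j)/(1-e(s))$, and $p_j(q)\ge0$ by \eqref{eq:odds}.

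Conversely, given a splitting as in \eqref{eq:v} with weights $\lambda_j'$, define $e_j$ by \eqref{eq:odds} and $\lambda_j$ by the same formula. The total mass on $\dagger$ is $(1-e(s))\pi\ell(s)/(1-\pi)=e(s)$, so this is a splitting of $f_s$. In both directions,
\[
\sum_j\lambda_j\frac{e_jp_j(g)}\pi=\frac{1-e(s)}{1-\pi}\sum_j\lambda_j'\,p_j(q)\,p_j(g).
\]
Hence $\phi^\pm(f_s)=v^\pm(s)(1-e(s))/(1-\pi)$ and $\E\phi^\pm(f_S)=\E_0v^\pm(S)$.

\textit{Step 4: Case (b).} Every splitting has $\sum_j\lambda_je_j=e(s)$, so its value is $e(s)/\pi$ times an average of numbers $p_j(g)$ with $p_j\in\mathcal P$. Conversely, let $p\in\mathcal P$. Since $f\ge c$, for small $a>0$ both terms in
\[
f_s\nu=\big[ap+e(s)\delta_\dagger\big]+\big[(1-e(s))p_s-ap\big]
\]
are positive multiples of admissible distributions. This splitting has value $e(s)p(g)/\pi$. As $\E[e(S)]=\pi$, the claim follows.
\end{proof}

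\subsection{Proof of Theorem \ref{thm:closed}}\label{app:closed}

\begin{proof}
Let $\bar q=\E[q(Y)\mid U]$ and $\bar g=\E[g(Y)\mid U]$. Let $\omega(U)$ be the density of the law of $U$ under $\P_1$ with respect to its law under $\P_0$. It is proportional to the odds of treatment given $U$.

The function in \eqref{eq:nq} has $\E[n_q\mid S]=0$. Since $S\indep V\mid U$, also $\E[\E[n_q\mid U]\mid S]=0$. Completeness gives $\E[n_q\mid U]=0$, which says that $\omega=\bar q$. Therefore
\begin{equation}\label{eq:key}
\mu=\E_1[\bar g]=\E_0[\bar q\,\bar g].
\end{equation}

(a) Let $\Pi=\E_0[\,\cdot\mid U,S]$, $x=q(Y)-\ell(S)$ and $z=g(Y)-m(S)$. Conditional independence gives $\Pi x=\bar q-\ell$ and $\Pi z=\bar g-m$. Hence
\begin{equation}\label{eq:proj}
\mu-\mu^{\LU}=\E_0[x\,\Pi z],\qquad \mu^{\REV}-\mu^{\LU}=\E_0[xz].
\end{equation}
It follows that $\mu-\frac12(\mu^{\LU}+\mu^{\REV})=\frac12\E_0[x(2\Pi z-z)]$. Moreover $\E_0[(2\Pi z-z)^2\mid S]=\E_0[z^2\mid S]$. The Cauchy--Schwarz inequality, applied given $S$, proves (a). The same inequality and \eqref{eq:proj} show that $\Delta\ge0$.

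(b) Two nondecreasing functions of $Y$ have nonnegative covariance under any law (Chebyshev's inequality). By \eqref{eq:key}, $\mu^{\REV}-\mu=\E_0[\Cov(q,g\mid U)]\ge0$. Likewise $\mu^{\REV}\ge\mu^{\LU}$, so the lower limit in (a) equals $\mu^{\LU}-\Delta$.

(c) Write $g_a=\max\{g,a\}$. If $p(q)\ge0$, then $p(q)p(g)\le p(q)p(g_a)\le p(qg_a)$. Summing over a splitting gives $v^+(s)\le\inf_ap_s(qg_a)$.

For the converse, let $y(\cdot)$ be the quantile function of $p_s$ and put $I(u)=\int_0^uq(y(u'))\,du'$. Then $I(0)=0$ and $I(1)=\ell(s)>0$. Let $u_0<1$ be the largest zero of $I$. Since $q\circ y$ is nondecreasing, it is positive on $(u_0,1)$. Split $p_s$ by pooling the ranks in $(0,u_0)$ and cutting $(u_0,1)$ into short intervals. Every component is in $\mathcal P$ and has $p(q)\ge0$, and the pooled component contributes zero. As the intervals shrink, the value tends to $\int_{u_0}^1q(y(u))g(y(u))\,du$. Because $I(u_0)=0$, this equals $p_s(qg_a)$ for $a=\lim_{u\downarrow u_0}g(y(u))$.

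If $q\ge0$, then $p_s(qg_a)$ is nondecreasing in $a$, and its infimum is $p_s(qg)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:places}}\label{app:places}

\begin{proof}
(a) The trivial splitting has value $\ell(s)m(s)$. If $q=a+bg$, then $p(q)p(g)$ is convex in $p$ for $b>0$ and concave for $b<0$. By Jensen's inequality, $\mu^{\LU}$ is an endpoint.

Otherwise, since $p_s$ is equivalent to $\P_0(Y\in\cdot)$, the correlation $r$ of $q$ and $g$ under $p_s$ lies in $(-1,1)$. Let $\zeta=(q-\ell(s))/\sigma_q(s)\pm(g-m(s))/\sigma_g(s)$. As $\ell(s)>0$, the splitting $p_s=\frac12(1+\epsilon\zeta)p_s+\frac12(1-\epsilon\zeta)p_s$ is admissible for small $\epsilon>0$. Its value is
\[
\ell(s)m(s)\pm\epsilon^2\sigma_q(s)\sigma_g(s)(1\pm r)^2 .
\]
Thus $v^-(s)<\ell(s)m(s)<v^+(s)$ for almost every $s$.

(b) By \eqref{eq:key}, $\mu-\mu^{\LU}=\E_0[\Cov_0(\omega,\bar g\mid S)]$. This is nonnegative when $\omega$ and $\bar g$ are comonotone.

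(c) Since $\E_0[q]=1$, we have $\mu^{\REV}=\E_0[Y]+\Cov_0(q(Y),Y)$. By \eqref{eq:rev}, $\E_1[S]-\E_0[S]=\Cov_0(q(Y),S)$. Subtract, and condition on $Y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}\label{app:general}

Norms are supremum norms, and $B=\sup_D|\psi|$. Every $n\in N$ has mean zero, so $1\in\mathcal L$. The space $N$ has a countable subset that is dense in it in $L^1(\nu)$. After discarding a null set of $s$, we may therefore assume that $f_s\in\mathcal A$ for all $s$.

The following lemma supplies the auxiliary types. Their mixtures reproduce every element of $\mathcal L$ that is close to a positive constant.

\begin{lemma}\label{lem:frame}
There are a standard Borel probability space $(T,\tau)$, a probability kernel $(P_u)_{u\in T}$ with $P_u\ge\nu/2$, a bounded linear map $\Lambda:\mathcal L\to L^\infty(\tau)$ with $\Lambda1=1$, and bounded functions $z_1,\dots,z_d$ on $T$, with the following properties.
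\begin{enumerate}
\item[(i)] $\int(\Lambda x)(u)P_u\,\tau(du)=x\nu$ for all $x\in\mathcal L$, and $\int z_l(u)P_u\,\tau(du)=0$ for all $l$.
\item[(ii)] For each bounded $h$ on $T$ there is a bounded $\tilde h$ with $\int h\,\Lambda x\,d\tau=\ip{\tilde h}x$ for all $x\in\mathcal L$. If $\tilde h\in N$ and $\int hz_l\,d\tau=0$ for all $l$, then $h=0$ $\tau$-a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\dim N=d<\infty$. Let $T$ be the range of $V$, let $\tau=\nu$, and let $z_1,\dots,z_d$ be a basis of $N$ that is orthonormal in $L^2(\nu)$. Choose $\beta>0$ with $\beta(1+\sum_l\|z_l\|^2)\le1/2$. With $\bar x=\ip x1$, put
\[
P_u=\beta\delta_u+\Big(1-\beta-\beta\sum_lz_l(u)z_l\Big)\nu,\qquad \Lambda x=\bar x+\frac{x-\bar x}\beta .
\]
Each $z_l$ has mean zero, so $P_u$ is a probability measure, and $P_u\ge\nu/2$. For bounded $x$,
\[
\int x(u)P_u\,\nu(du)=\Big(\beta x+(1-\beta)\bar x-\beta\sum_l\ip x{z_l}z_l\Big)\nu .
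\]
Applying this to $\Lambda x$ with $x\in\mathcal L$, and to $z_l$, gives (i). The formula for $\Lambda$ is self-adjoint, so we take $\tilde h=\bar h+(h-\bar h)/\beta$. If $\tilde h\in N$, its mean $\bar h$ is zero, and so $h=\beta\tilde h\in N$. If $h$ is also orthogonal to every $z_l$, it vanishes.

Suppose next that the $f_s$ span a finite-dimensional space. For $x\in\mathcal L$, the residual from projecting $x$ on that space belongs to $N$. It is then orthogonal to $x$, hence zero. Thus $r=\dim\mathcal L<\infty$. In the affine space $\{x\in\mathcal L:\bar x=1\}$, choose affinely independent $x_1,\dots,x_r$ with average $1$ and $\|x_u-1\|\le1/2$. They form a basis of $\mathcal L$. Let $\tau$ be uniform on $T=\{1,\dots,r\}$, let $P_u=x_u\nu$ and $d=0$, and let $\Lambda x$ be $r$ times the coordinate vector of $x$. Then (i) holds. Take $\tilde h\in\mathcal L$ to represent the functional $x\mapsto\int h\Lambda x\,d\tau$. If $\tilde h\in N$, this functional is zero, and $h=0$ because $\Lambda$ is onto.
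\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
\textit{Step 1: Continuity of the envelopes.} Suppose that $\|f_s-f_{s'}\|\le\eta\le c/2$, and put $a=2\eta/c$. The function $p=f_s+(f_{s'}-f_s)/a$ is in $\mathcal A$ and is at least $c/2$, so $\ip tp\in D$. Since $f_{s'}=(1-a)f_s+ap$, each splitting of $f_s$ extends to a splitting of $f_{s'}$ whose value differs by at most $2aB$. By symmetry,
\begin{equation}\label{eq:lip}
|\phi^\pm(f_s)-\phi^\pm(f_{s'})|\le4B\eta/c .
\end{equation}
In particular, $s\mapsto\phi^\pm(f_s)$ is a uniform limit of simple functions and is measurable.

\textit{Step 2: Validity.} Let $U$ be a complete type with $Z=\E[t(V)\mid U]\in D$. For $n\in N$ we have $\E[\E[n(V)\mid U]\mid S]=0$. Hence $\E[n(V)\mid S,U]=\E[n(V)\mid U]=0$.

Cut $\mathbb R^k$ into cubes of side $\epsilon$, and let $J$ index the cube containing $Z$. It takes finitely many values. For almost every $s$, the laws of $V$ given $S=s$ and $J=j$ form a splitting of $f_s$. They have bounded densities and annihilate a countable dense subset of $N$, so their densities are in $\mathcal A$. Their $t$-moments are the values of $Z_\epsilon=\E[Z\mid S,J]$, which lie in $D$ by convexity. Therefore
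\[
\phi^-(f_S)\le\E[\psi(Z_\epsilon)\mid S]\le\phi^+(f_S).
\]
Since $|Z_\epsilon-Z|\le\epsilon\sqrt k$, bounded convergence places $\E[\psi(Z)]$ in the stated interval.

\textit{Step 3: A finite approximation.} Fix $\chi\in[0,1]$ and put $\phi=\chi\phi^++(1-\chi)\phi^-$. We construct a complete type whose value is close to $\E[\phi(f_S)]$. Fix $\epsilon\in(0,1)$, and put $b=\epsilon c/2$ and $\eta=b/(2\|\Lambda\|)$. Note that $\|\Lambda\|\ge1$.

Take the partition $C_1,\dots,C_I$ that Assumption \ref{ass:reg} (ii) provides for $\eta$, and points $s_i\in C_i$. By mixing a nearly maximal and a nearly minimal splitting, choose an admissible splitting $f_{s_i}=\sum_{j\ge1}\lambda_{ij}p_{ij}$ whose value $v_i$ is within $\epsilon$ of $\phi(f_{s_i})$. Add the density $p_{i0}=(f_{s_i}-c/2)/(1-c/2)$, which is in $\mathcal A$ and is at least $c/2$. Let $\alpha$ range over the finitely many pairs $(i,j)$ with $j\ge0$, and put
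\[
k^0_{ij}=(1-\epsilon)\lambda_{ij}1_{C_i}\quad(j\ge1),\qquad k^0_{i0}=\epsilon(1-c/2)1_{C_i}.
\]
Then $\sum_\alpha k^0_\alpha(s)p_\alpha=f_{s_i}-b$ for $s\in C_i$.

\textit{Step 4: Perturbation and exact fit.} Work in $L^\infty$ of the law of $S$. Let $\mathcal H$ be the closed span of the $1_{C_i}$ and of the functions $s\mapsto\ip h{f_s}$ with $h\in L^1(\nu)$. It is separable, because $L^1(\nu)$ is separable and $f$ is bounded. By Assumption \ref{ass:reg} (i), $L^\infty$ is not separable, and it is the closed span of the indicator functions. We can therefore choose, one at a time, indicators $\xi_\alpha$ and $\xi'_1,\dots,\xi'_d$ that are jointly linearly independent modulo $\mathcal H$.

For $\gamma>0$ define
\begin{gather*}
k_\alpha=k^0_\alpha+\gamma\xi_\alpha,\qquad r_s=f_s-\sum_\alpha k_\alpha(s)p_\alpha\in\mathcal L,\\
w(s,u)=(\Lambda r_s)(u)+\gamma\sum_l\xi'_l(s)z_l(u).
\end{gather*}
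The explicit formulas for $\Lambda$ show that $w$ is jointly measurable. We have $\|r_s-b\|\le\eta+\gamma\sum_\alpha\|p_\alpha\|$ and $\Lambda b=b$. For small $\gamma$, it follows that $w\ge b/4$.

Let $U$ take values in the disjoint union of $\{\alpha\}$ and $T$. Given $S=s$, it has mass $k_\alpha(s)$ at $\alpha$ and density $w(s,\cdot)$ with respect to $\tau$ on $T$. Given $(S,U)$, draw $V$ from $p_\alpha\nu$ if $U=\alpha$, and from $P_u$ if $U=u\in T$. By Lemma \ref{lem:frame} (i),
\[
\sum_\alpha k_\alpha(s)p_\alpha\nu+\int w(s,u)P_u\,\tau(du)=(f_s-r_s)\nu+r_s\nu=f_s\nu .
\]
So the weights have total mass one, and $(S,V)$ has exactly the given law. By construction $S\indep V\mid U$ and $\E[t(V)\mid U]\in D$.

\textit{Step 5: Completeness.} Let $h$ be bounded with $\E[h(U)\mid S]=0$. Let $\tilde h$ correspond to the restriction of $h$ to $T$, as in Lemma \ref{lem:frame} (ii). For almost every $s$,
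\[
0=\ip{\tilde h}{f_s}+\sum_\alpha k_\alpha(s)\big(h(\alpha)-\ip{\tilde h}{p_\alpha}\big)+\gamma\sum_l\xi'_l(s)\int hz_l\,d\tau .
\]
The first term and all the $k^0_\alpha$ belong to $\mathcal H$. Linear independence modulo $\mathcal H$ gives $h(\alpha)=\ip{\tilde h}{p_\alpha}$ for every $\alpha$, and $\int hz_l\,d\tau=0$ for every $l$. What remains is $\ip{\tilde h}{f_s}=0$ for almost every $s$, that is, $\tilde h\in N$. The lemma gives $h=0$ $\tau$-a.e.\ on $T$. Finally $h(\alpha)=\ip{\tilde h}{p_\alpha}=0$, because $p_\alpha\in\mathcal L$. Thus $U$ is a complete type.

\textit{Step 6: The value.} The law of $U$ is the sum of the masses $(1-\epsilon)\lambda_{ij}\P(S\in C_i)$ at the points $(i,j)$ with $j\ge1$ and a nonnegative measure of total mass $\epsilon$. Its value is therefore within $2B\epsilon$ of $\sum_i\P(S\in C_i)v_i$. By \eqref{eq:lip} and $\eta\le\epsilon c/4$, this sum is within $(1+B)\epsilon$ of $\E[\phi(f_S)]$. As $\epsilon$ and $\chi$ were arbitrary, the values are dense in the interval.
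\end{proof}

\subsection{Proof of Proposition \ref{prop:sens}}\label{app:sens}

\begin{proof}
(a) By \eqref{eq:proj}, the quantity inside the absolute value is $\E_0[x(\Pi z-R^2z)]$. Since $\E_0[z\Pi z]=\|\Pi z\|_2^2=R^2\|z\|_2^2$, the variable $\Pi z-R^2z$ is orthogonal to $z$ and has squared norm $R^2(1-R^2)\|z\|_2^2$. Replace $x$ by its residual from projection on $z$, and apply the Cauchy--Schwarz inequality.

(b) We have $\mu=\E_0[\omega\bar g]$ and $\E_0[\omega-\bar q\mid S]=\ell-\ell_q$. As $\omega-\bar q$ has mean zero,
\[
|\mu-\E_0[\bar q\bar g]|=\big|\E_0[(\omega-\bar q)(\bar g-\E_0[g])]\big|\le K\|\ell-\ell_q\|_2\,\|g-\E_0[g]\|_2 .
\]
The argument for Theorem \ref{thm:closed} (a) bounds $\E_0[\bar q\bar g]$, with $\ell_q$ in place of $\ell$.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Angrist, J. D. and Pischke, J.-S. (2009). \textit{Mostly Harmless Econometrics}. Princeton University Press.

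Athey, S., Chetty, R. and Imbens, G. (2020). Combining experimental and observational data to estimate treatment effects on long term outcomes. arXiv:2006.09676.

Aumann, R. J. and Maschler, M. (1995). \textit{Repeated Games with Incomplete Information}. MIT Press.

Canay, I. A., Santos, A. and Shaikh, A. M. (2013). On the testability of identification in some nonparametric models with endogeneity. \textit{Econometrica}, 81.

Chalak, K. (2024). Nonparametric Gini--Frisch bounds. \textit{Journal of Econometrics}, 238.

Chernozhukov, V., Cinelli, C., Newey, W., Sharma, A. and Syrgkanis, V. (2022). Long story short: Omitted variable bias in causal machine learning. NBER working paper.

Cui, Y., Pu, H., Shi, X., Miao, W. and Tchetgen Tchetgen, E. (2024). Semiparametric proximal causal inference. \textit{Journal of the American Statistical Association}, 119.

D'Haultf{\oe}uille, X. (2010). A new instrumental method for dealing with endogenous selection. \textit{Journal of Econometrics}, 154.

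Ding, P. and Li, F. (2019). A bracketing relationship between difference-in-differences and lagged-dependent-variable adjustment. \textit{Political Analysis}, 27.

Frisch, R. (1934). \textit{Statistical Confluence Analysis by Means of Complete Regression Systems}. University Institute of Economics, Oslo.

Ghassami, A., Liu, C., Yang, A., Richardson, D., Shpitser, I. and Tchetgen Tchetgen, E. (2022). Combining experimental and observational data for identification and estimation of long-term causal effects. arXiv:2201.10743.

Ghassami, A., Zhang, Y., Shpitser, I. and Tchetgen Tchetgen, E. (2023). Partial identification of causal effects using proxy variables. arXiv:2304.04374.

Gini, C. (1921). Sull'interpolazione di una retta quando i valori della variabile indipendente sono affetti da errori accidentali. \textit{Metron}, 1.

Gualdani, C. and Sinha, S. (2019). Identification in discrete choice models with imperfect information. arXiv:1911.04529.

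Imbens, G., Kallus, N., Mao, X. and Wang, Y. (2025). Long-term causal inference under persistent confounding via data combination. \textit{Journal of the Royal Statistical Society, Series B}, 87. arXiv:2202.07234.

Kamenica, E. and Gentzkow, M. (2011). Bayesian persuasion. \textit{American Economic Review}, 101.

Kawato, K. (2026). What should an experiment measure? Combining a short-term experiment with confounded observational data to identify long-term treatment effects. arXiv:2611.30599.

Kramkov, D. and Xu, Y. (2022). An optimal transport problem with backward martingale constraints motivated by insider trading. \textit{Annals of Applied Probability}, 32.

Kuroki, M. and Pearl, J. (2014). Measurement bias and effect restoration in causal inference. \textit{Biometrika}, 101.

Miao, W., Geng, Z. and Tchetgen Tchetgen, E. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. \textit{Biometrika}, 105.

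Obradovi\'c, F. (2024). Identification of long-term treatment effects via temporal links, observational, and experimental data. arXiv:2411.04380.

Ogburn, E. L. and VanderWeele, T. J. (2012). On the nondifferential misclassification of a binary confounder. \textit{Epidemiology}, 23.

Park, C., Richardson, D. B. and Tchetgen Tchetgen, E. (2024). Single proxy control. \textit{Biometrics}, 80. arXiv:2302.06054.

Park, Y. and Sasaki, Y. (2024). A bracketing relationship for long-term policy evaluation with combined experimental and observational data. arXiv:2401.12050.

Rayo, L. and Segal, I. (2010). Optimal information disclosure. \textit{Journal of Political Economy}, 118.

Vollmer, S., Pfister, N. and Weichwald, S. (2026). Identifying causal effects using a single proxy variable. arXiv:2604.09135.
\par
\endgroup

\end{document}
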